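\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem \ref{main-thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\begin{document}

\title[A direct construction of the closed string TCFT]
{A Direct Construction of the Closed String TCFT of a Calabi-Yau Elliptic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Costello, Tradler and Zeinalian that chains on the prop of meta-graphs act on the Hochschild complex of a Hermitian Calabi-Yau elliptic space, including the statement for families of metrics. The proof uses neither an open TCFT nor a determinant local system. It rests on three identities for one Feynman rule, and reduces odd traces to even ones by means of a Clifford algebra.
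\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

In \cite{CTZ}, Costello, Tradler and Zeinalian attached a closed topological conformal field theory (TCFT) to every Calabi-Yau elliptic space $\A$ with a Hermitian metric. The main examples of $\A$ are the de Rham algebra of a closed oriented manifold and the Dolbeault algebra of endomorphisms of a holomorphic bundle on a Calabi-Yau manifold. The operations are indexed by chains on a prop $MG$ built from ribbon graphs, which is their model for Segal's prop. They act on complexes $L_\ast(\A)[n]$ which model the tensor powers of the Hochschild complex.

Our purpose is to give a simpler, self-contained proof of their main result, \cite[Theorem 31]{CTZ}.

\begin{introthm}
A compatible Hermitian metric on $\A$ makes $n\mapsto L_\ast(\A)[n]$ a $\Z/2$-graded lax algebra over $C_\ast(MG)$. A smooth family of metrics over a simplex $B$ gives a family of such structures over $\Omega^\ast(B)$.
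\end{introthm}

The proof in \cite{CTZ} starts from Costello's open TCFT \cite{C2}, a system of differential forms on moduli spaces of open ribbon graphs, twisted by a determinant local system. Each meta-graph is assembled, level by level, into one open graph. The outgoing circles are then removed and the open theory is applied to the rest. Compatibility with the strata and with composition is left to the reader. For an odd trace one also needs a trivialisation of the local system which respects gluing.

There are several general constructions of closed theories, due to Costello \cite{C1}, Kontsevich and Soibelman \cite{KS}, Wahl and Westerland \cite{WW}, and Barkan, Steinebrunner and Zhang \cite{BSZ}. To apply one of them to $\A$, one must first produce an open theory or a finite dimensional cyclic model. The result is then an action of a different model of Segal's prop.

The proof below goes directly from the heat semigroup to the closed theory. It makes three simplifications.
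\begin{enumerate}
\item We put one element of $\A$ in each corner of a graph, so that the graph becomes an operator from its incoming corners to its outgoing corners. Degeneracies of the Hochschild complex then correspond to subdividing an edge, faces to contracting an edge, and composition to substituting words into words. These three identities replace the open theory.
\item We do not assemble a meta-graph into one graph. Its vertices act one after another.
\item An odd trace becomes even after tensoring $\A$ with the Clifford algebra on one generator. The operators descend to a quotient which is again built from $\A$. No graph has to be oriented, and no local system appears.
\end{enumerate}
The only external results used are standard facts about elliptic operators and semigroups.

Several ingredients are borrowed. The propagator, its extension to families of metrics, and the reading of a tree as a composite of operators are Costello's \cite{C2}. Placing it on the chords only is the idea of \cite{CTZ}. Actions of graphs on the Hochschild complex of a Frobenius algebra go back to Tradler and Zeinalian \cite{TZ} and to Kaufmann \cite{Ka}, who works with marked angles. Our description of the Hochschild complex follows Drinfeld's view of geometric realisation \cite{Dr}. Barannikov \cite{Ba} used the queer matrix algebras, the smallest of which is our Clifford algebra, to change the parity of a pairing in matrix integrals.

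Three conventions of \cite{CTZ} have to be fixed in order to read the statement. First, the completed tensor product of chains with a power of $\A$ is not specified there; we use chains with vector valued forms. Second, we impose on $L_\ast(\A)[n]$ the degeneracy relations as well as the face relations. This is the relation $\sim'$ of \cite[Section 7]{CTZ}, and the formulas of that paper need it too (Remark \ref{rotation}). Third, when the trace is odd a pair of pants gives an odd operator, so in that case we shift the parity of $L_\ast(\A)[n]$ by $n$.

The paper is arranged as follows. Section 2 contains the analysis. Sections 3 to 5 define the objects in the theorem and compute the homology of $L_\ast(\A)[n]$. Section 6 proves the three identities, and Section 7 deduces the theorem. The comparisons with Segal's prop and with string topology are separate results of \cite{CTZ}, which we neither use nor reprove.

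\section{Calabi-Yau elliptic spaces}

Vector spaces are complex and $\Z/2$-graded, and the Koszul sign rule is in force. For a finite set $X$, we write $\A^{\otimes X}$ for the completed tensor power, that is, for smooth sections over $M^X$. A \emph{polytope} is compact and convex, and its interior is taken in its affine span.

\begin{defn}
A \emph{Calabi-Yau elliptic space} is the algebra $\A\neq0$ of sections of a bundle of finite dimensional unital graded algebras on a closed manifold $M$, together with the following data.
\begin{enumerate}
\item An odd derivation $Q$ with $Q^2=0$, which is a first order differential operator making $\A$ an elliptic complex.
\item A graded trace $\Tr:\A\to\C$ of parity $p$, with $\Tr Q=0$. It is the integral of a bundle map to densities for which the induced pairing on each fibre is nondegenerate.
\end{enumerate}
A Hermitian metric is \emph{compatible} if $\langle a,b\rangle=\Tr(a\cdot{\ast b})$ for an antilinear bundle map $\ast$ of parity $p$ with ${\ast\ast a}=(-1)^{|a|(p+1)}a$.
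\end{defn}

Let $Q^\dagger$ be the Hermitian adjoint of $Q$. From $\Tr Q=0$ we get ${\ast Q^\dagger b}=(-1)^{|b|}Q{\ast b}$. Replacing $b$ by $\ast b$ gives $Q^\dagger{\ast b}=-(-1)^{|b|}{\ast Qb}$. The equation $\langle Q^\dagger a,b\rangle=\langle a,Qb\rangle$ therefore becomes
\begin{equation}\label{sym}
\Tr(Q^\dagger a\cdot b)=(-1)^{|a|}\Tr(a\cdot Q^\dagger b).
\end{equation}

Fix a smooth family of compatible metrics, parametrised by the points $\sigma$ of a simplex $B$. A single metric is the case where $B$ is a point. Let $D=d+Q$ be the total differential on $\A$-valued forms, and put
$$
H=[D,Q^\dagger]=H_0+N,\qquad H_0=[Q,Q^\dagger],\qquad N=\sum_i d\sigma_i\,\frac{\partial Q^\dagger}{\partial\sigma_i}.
$$
The operator $H$ is even and linear over forms. It commutes with $D$ and $Q^\dagger$, since both have square zero. The operator $H_0$ is elliptic of order two, self-adjoint and nonnegative, while $N$ is nilpotent of order at most one. The following lemma is standard.

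\begin{lem}\label{heat}
The semigroup $e^{-tH}$ exists and commutes with $D$ and $Q^\dagger$. Applied to a smooth family of sections, it gives a family which is jointly smooth in $t\geq0$, in $\sigma$ and in the other parameters. For $t>0$ it has a smooth kernel, which depends smoothly on $(t,\sigma)$.
\end{lem}

\begin{proof}
Let $W^s$, $s\in2\Z$, be the Sobolev spaces. If $\lambda$ lies outside the sector $|\arg(\lambda+1)|<\pi/4$, then $1+x\leq\sqrt2\,|\lambda-x|$ for all $x\geq0$. By the spectral theorem and the elliptic estimate, $R_0=(\lambda-H_0)^{-1}$ is bounded from $W^s$ to $W^{s+2}$, uniformly in $\lambda$ and $\sigma$. So is the finite sum $R=(\lambda-H)^{-1}=\sum_iR_0(NR_0)^i$, and so is each of its $\sigma$-derivatives, because $\partial R=R(\partial H)R$.

Since $\lambda R=1+HR$, we have $R=O(|\lambda|^{-1})$ on $W^s$. Under this bound the semigroup exists and is the Cauchy integral over the boundary of the sector \cite[IX, \S1.6]{Kato}:
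$$
e^{-tH}=\frac1{2\pi i}\int e^{-t\lambda}(\lambda+2)^{-j}R\,d\lambda\;(H+2)^j\qquad(t>0,\ j\geq0).
$$
It commutes with $D$ and $Q^\dagger$ because $R$ does. For $j\geq2$ the formula shows that $e^{-tH}:W^{s+2j}\to W^s$ is $C^{j-2}$ in $(t,\sigma)$ up to $t=0$. For $j=0$ it shows that $e^{-tH}:W^s\to W^{s+2}$ is smooth in $(t,\sigma)$ for $t>0$. Hence $e^{-tH}=(e^{-tH/q})^q$ gains any number of derivatives, smoothly in $(t,\sigma)$.
\end{proof}

Let $\ell\geq0$ be an affine function on a polytope $P$. The \emph{propagator} is the even operator
$$
U(\ell)=(1-d\ell\,Q^\dagger)\,e^{-\ell H}\qquad\text{on }\Omega^\ast(P\times B;\A).
$$
Since $(Q^\dagger)^2=0$, $[D,e^{-\ell H}]=-d\ell\,He^{-\ell H}$ and $[D,d\ell\,Q^\dagger]=-d\ell\,H$, we have
\begin{equation}\label{semigroup}
U(0)=1,\qquad U(\ell)U(\ell')=U(\ell+\ell'),\qquad [D,U(\ell)]=0.
\end{equation}

\begin{lem}\label{kernel-lem}
Suppose $p$ is even. Where $\ell>0$, there is a unique smooth $\A^{\otimes2}$-valued form $K(\ell)$, written symbolically as $K'\otimes K''$, such that
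\begin{equation}\label{kernel}
K'\,\Tr(K''a)=U(\ell)a.
\end{equation}
It is even, $D$-closed, and invariant under interchange of the two factors.
\end{lem}

\begin{proof}
Existence and uniqueness follow from Lemma \ref{heat} and nondegeneracy. The form is even and closed because $U(\ell)$ and the pairing are even chain maps. By \eqref{sym},
\begin{align*}
\Tr(DQ^\dagger a\cdot b)&=\Tr(a\cdot Q^\dagger Db)+(-1)^{|a|}d\Tr(a\cdot Q^\dagger b),\\
\Tr(Q^\dagger Da\cdot b)&=\Tr(a\cdot DQ^\dagger b)-(-1)^{|a|}d\Tr(a\cdot Q^\dagger b).
\end{align*}
Thus $H$ is symmetric for the trace pairing, and so are $R$ and $e^{-\ell H}$. The operator $d\ell\,Q^\dagger$ is symmetric by \eqref{sym} and commutes with $e^{-\ell H}$. Hence $U(\ell)$ is symmetric, which is the last assertion.
\end{proof}

\section{Ribbon graphs and the prop $MG$}

We restate the definitions of \cite[Sections 3 and 4]{CTZ} in terms of corners. A \emph{corner} of a ribbon graph is the gap between two consecutive half-edges at a vertex. If $h,\bar h$ are the halves of an edge, one side of this edge leads from the corner just before $h$ to the corner just after $\bar h$. We call these two corners \emph{consecutive}. The cycles of consecutive corners are the boundary components.

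\begin{defn}
A \emph{graph of type $(n,m)$} is a finite ribbon graph $\gamma$ with $n$ incoming and $m$ outgoing boundary components, numbered and each with a marked corner, whose outgoing components are disjoint embedded circles. Edges not on these circles are \emph{chord edges}. The sets of incoming and outgoing corners are $\In\gamma$ and $\Out\gamma$.

Edge lengths $\ell_e\geq0$ are \emph{admissible} if every boundary component has positive length, and the chord edges of length zero form a forest in which each tree has at most one vertex on the circles. The space $G(n,m)$ consists of such graphs with admissible lengths, up to isomorphism, subdivision of edges, and contraction of edges of length zero.
\end{defn}

The marked corners are the external edges of \cite{CTZ}. We need no lower bound on valence; imposing one only restricts the action. Each vertex on a circle has exactly one outgoing corner, and the other side of a circle edge is incoming. We orient each circle in the direction of this incoming side.

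Suppose an outgoing circle of $\gamma$ and an incoming component of $\gamma'$ have the same length. Subdivide $\gamma'$, and then the circle, so that the two match edge by edge, starting from the marked corners. To \emph{glue} them, erase the circle and insert the chord half-edges at each of its vertices, in order, into the matching corner of $\gamma'$. Several circles can be glued at once in the same way. Gluing along no circles is disjoint union.

\begin{defn}
A \emph{meta-graph} is a finite directed graph without oriented cycles, with numbered incoming and outgoing legs, in which each vertex $v$ carries an element of $G(v_{in},v_{out})$. Suppose $w$ comes immediately after $v$ in some linear order of the vertices compatible with the directions, and every edge from $v$ to $w$ joins boundary components of equal length. Then we may \emph{merge} $v$ and $w$ by gluing their graphs along all these edges. The set $MG(n,m)$ consists of meta-graphs with $n$ incoming and $m$ outgoing legs, modulo isomorphism and merging. Joining legs and disjoint union make $MG$ a prop.
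\end{defn}

Merging includes both the gluing relation and the disjoint union relation of \cite[Section 4]{CTZ}.

A \emph{family of graphs} over a polytope $P$ is a fixed graph whose edge lengths are affine functions, admissible on $P$ and positive on its interior. To restrict it to a face, we contract the edges which vanish on that face. A \emph{family of meta-graphs} is a fixed directed graph with a family of graphs at each vertex. A map $P\to MG(n,m)$ is \emph{piecewise linear} (PL) if it is given by a family on each piece of a subdivision. Subdivisions are always into finitely many polytopes of full dimension.

\section{Piecewise linear chains}

\begin{defn}\label{chains}
Let $Y$ be a polytope, a space $MG(n,m)$, or a product of these, and let $V$ be a complex of Fr\'echet spaces. The space $C_\ast(Y;V)$ is spanned by symbols $\int_P(f,\omega)$ of parity $\dim P+|\omega|$. Here $P$ is an oriented polytope, $f:P\to Y$ is PL, and $\omega\in\Omega^\ast(P;V)$. The relations are the following.
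\begin{enumerate}
\item[(i)] The symbol is linear in $\omega$, additive under subdivision of $P$, and invariant under affine isomorphisms, with a sign if the orientation is reversed.
\item[(ii)] $\int_{F\times P}(f\circ\mathrm{pr}_P,\omega)=\int_P(f,\int_F\omega)$ for every oriented polytope $F$.
\end{enumerate}
With $D$ the total differential of $\Omega^\ast(P;V)$, the boundary and the cross product are
\begin{align*}
\partial\int_P(f,\omega)&=(-1)^{\dim P}\Big(\int_P(f,D\omega)-\int_{\partial P}(f,\omega)\Big),\\
\int_{P'}(f',\omega')\times\int_P(f,\omega)&=(-1)^{|\omega'|\dim P}\int_{P\times P'}\big((f',f),\omega'\otimes\omega\big).
\end{align*}
We write $C_\ast(Y)=C_\ast(Y;\C)$.
\end{defn}

The signs are those of the theorems of Stokes and Fubini. The cross product is an associative and commutative chain map, so $C_\ast(MG)$ is a differential graded prop. For $V=\C$ these are the triples of \cite[Section 6]{CTZ}, with the further relation (ii), which is modelled on Irie's de Rham chains \cite{Ir}. In particular, an action of our $C_\ast(MG)$ pulls back to an action of theirs.

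If $F$ is a face of a polytope $Y$, let $C^\circ(F;V)$ be the span of the symbols in which $f$ is affine and carries the interior of $P$ into the interior of $F$.

\begin{lem}\label{cells}
We have $C_\ast(Y;V)=\bigoplus_FC^\circ(F;V)$. Regard $C^\circ(Y;V)$ as the quotient complex by the proper faces. Then $v\mapsto\int_Y(\id,v)$ is a quasi-isomorphism $V\to C^\circ(Y;V)$ of parity $\dim Y$.
\end{lem}

\begin{proof}
An affine map carries the interior of $P$ into the interior of exactly one face. The relations do not change this face, which gives the decomposition. By (ii), $C_\ast(\mathrm{pt};V)=V$. The cross product with an interval turns a PL contraction of $Y$ into a homotopy equivalence $C_\ast(Y;V)\simeq V$. So $F\otimes v\mapsto\int_F(\id,v)$ is a quasi-isomorphism from the cellular chains of $Y$ with coefficients in $V$ to $C_\ast(Y;V)$. Filter both sides by $\dim F$. By induction on $\dim Y$, the map is a quasi-isomorphism on all graded pieces below the top one, and therefore also on the top one.
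\end{proof}

\section{A model for the Hochschild chain complex}

Let $\kk=(k_1,\dots,k_n)$. A point of $\Delta_\kk=\prod_j\Delta_{k_j}$ is a \emph{configuration} on $n$ copies of $\R/\Z$, with points $0=t_0\leq t_1\leq\dots\leq t_{k_j}\leq1$ on the $j$th copy. Let $E$ be a line of parity $p$. If $X$ indexes the points, the space of \emph{labels} is
$$
\A_\kk=\A(X)=\A^{\otimes X}\otimes E^{\otimes n}.
$$
These spaces form a multisimplicial complex. A face map multiplies two cyclically consecutive labels, and a degeneracy inserts the label $1$.

\begin{defn}
The complex $L_\ast(\A)[n]$ is the quotient of $\bigoplus_\kk C_\ast(\Delta_\kk;\A_\kk)$ by the relations $\int_P(\delta f,\omega)=\int_P(f,\delta^\ast\omega)$, for all faces and degeneracies $\delta$. The completed tensor product $L_\ast(\A)[n]\otimes\Omega^\ast(B)$ is defined in the same way, with $\Omega^\ast(B;\A_\kk)$ in place of $\A_\kk$. The cross product gives associative and commutative \emph{tensor product maps}
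$$
L_\ast(\A)[n]\otimes L_\ast(\A)[m]\to L_\ast(\A)[n+m],
$$
which extend $\Omega^\ast(B)$-bilinearly by the same formula.
\end{defn}

It is convenient to work with points which collide only on the boundary of $P$.

\begin{defn}
A \emph{simple state} over $P$ is a pair $s=(X,\omega)$. Here $X$ is a configuration which depends affinely on $P$ and whose points are distinct over the interior of $P$, and $\omega\in\Omega^\ast(P\times B;\A(X))$. To restrict $s$ to a face, we restrict $\omega$ and multiply the labels of the points which collide there.

A \emph{state} over $P$ is a subdivision of $P$ with a simple state over each piece. States are taken modulo further subdivision and insertion of new points labelled $1$.
\end{defn}

After subdividing and inserting units, any two states have the same pieces and the same points. They are then equal exactly when their forms are equal, since inserting $1$ is injective.

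\begin{lem}\label{states}
The complex $L_\ast(\A)[n]\otimes\Omega^\ast(B)$ is generated by the symbols $\int_Ps$, for simple states $s$, subject only to \textup{(i)}, \textup{(ii)} and insertion of points labelled $1$. Moreover $\partial\int_Ps=(-1)^{\dim P}(\int_PDs-\int_{\partial P}s)$.
\end{lem}

\begin{proof}
An affine map $P\to\Delta_\kk$ factors uniquely as a map preserving interiors followed by the inclusion of a face. So the face relations say precisely that each affine symbol equals the simple state obtained by multiplying the labels of identically coincident points. A degeneracy relation adds a point labelled $1$. If this point coincides identically with a neighbour, the simple state does not change. Otherwise it changes by an insertion.
\end{proof}

Let $CH_\ast=\bigoplus_k\A\otimes(\A/\C)^{\otimes k}$ be the normalised Hochschild complex, with each summand completed and shifted by $k$.

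\begin{prop}\label{lax}
There are quasi-isomorphisms $(CH_\ast\otimes E)^{\otimes n}\to L_\ast(\A)[n]$ compatible with tensor products. Hence the tensor product maps are quasi-isomorphisms.
\end{prop}

\begin{proof}
For $n=1$ send $a\in\A_k$ to $\int_{\Delta_k}(\id,a)$. If $a=\delta^\ast b$ is degenerate, its image is $\int_{\Delta_k}(\delta,b)$. Bisecting the edge collapsed by $\delta$ shows that this chain equals twice itself, so it vanishes. We obtain a chain map on $CH_\ast\otimes E$, and for general $n$ we take cross products.

Filter both sides by $\sum k_j$, and let $\bar\A_\kk$ be $\A_\kk$ modulo degenerate elements. Choose a closed graded complement to $\C1$ in $\A$. In a simple state, split each label away from the base points accordingly, and delete the points labelled $1$. By Lemma \ref{states}, this identifies the graded pieces of $L_\ast(\A)[n]$ with sums of the complexes $C^\circ(\Delta_\kk;\bar\A_\kk)$. On them our map is
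$$
\bar\A_{k_1}\otimes\dots\otimes\bar\A_{k_n}\longrightarrow\bar\A_\kk\longrightarrow C^\circ(\Delta_\kk;\bar\A_\kk).
$$
The first arrow completes the tensor product. It is a quasi-isomorphism because, by the Hodge decomposition, $\A$ and hence $\A/\C$ are continuously homotopy equivalent to finite dimensional complexes. The second arrow is a quasi-isomorphism by Lemma \ref{cells}. The filtrations are exhaustive and bounded below, so the result follows.
\end{proof}

\begin{remk}\label{rotation}
In \cite{CTZ}, a circle of length $1$ whose marked points are $\theta$ apart sends $a\in\A$ to $1\otimes a$, placed at $(0,\theta)$. Two small rotations give $1\otimes1\otimes a$ at $(0,\theta',\theta+\theta')$, while the glued circle gives $1\otimes a$ at $(0,\theta+\theta')$. These agree only modulo degeneracies, which is why we impose them.
\end{remk}

\section{The operator of a ribbon graph}

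In the next proposition we allow additional circles, on whose labels the operators act as the identity.

\begin{prop}\label{three}
For each family of graphs $\gamma$ over $P$ there is an even continuous operator
$$
Z_\gamma:\Omega^\ast(P\times B;\A(\In\gamma))\to\Omega^\ast(P\times B;\A(\Out\gamma)).
$$
It is linear over forms and commutes with $D$. It is natural under isomorphisms of graphs, pull back in $B$, and affine maps of polytopes which preserve interiors. Moreover:
\begin{enumerate}
\item[(a)] If $\gamma'$ is a subdivision of $\gamma$, and $\iota$ gives the new corners the label $1$, then $Z_{\gamma'}\,\iota=\iota\,Z_\gamma$.
\item[(b)] If $F$ is a face of $P$, and $r$ restricts to $F$ and multiplies the labels of corners which collide there, then $Z_{\gamma|F}\,r=r\,Z_\gamma$.
\item[(c)] If $\gamma''$ is obtained by gluing some outgoing circles of $\gamma$, possibly none, to incoming components of $\gamma'$ which match them edge by edge, then $Z_{\gamma''}=Z_{\gamma'}Z_\gamma$.
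\end{enumerate}
\end{prop}

\begin{proof}[Proof for an even trace]
We first work over the interior of $P$. Each incoming corner carries its label. Put the two factors of $K(\ell_e)$ on the two halves of each chord edge $e$; by symmetry, their order does not matter. Reading these letters around a vertex gives a word. At a vertex on a circle, start from the outgoing corner, multiply the letters, and use the product as the label of that corner. At any other vertex, multiply and apply $\Tr$.

This defines $Z_\gamma$. For example, two circles joined by one chord edge have four incoming corners, and the output is $\pm\,a_1K'a_2\otimes a_3K''a_4$. The operator is natural and linear over forms. It commutes with $D$ because the kernels are closed and the product and trace are chain maps.

We now extend $Z_\gamma$ to a neighbourhood of any point $u\in P$. Let $T$ be the forest of chord edges of length zero at $u$. Root each tree at its vertex on the circles if it has one, and anywhere otherwise. Let $v$ be a vertex of $T$ other than a root, and let $e$ be the edge from $v$ towards the root. By admissibility $v$ is not on a circle, so its word is traced, and we may rotate it to read $K''_ew$. By \eqref{kernel}, this trace replaces the letter $K'_e$ at the other end of $e$ by $U(\ell_e)w$.

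Doing this from the leaves to the roots expresses $Z_\gamma$ through products, traces, the operators $U(\ell_e)$ for $e\in T$, and the kernels of the other chord edges. All of these are smooth near $u$, by Lemma \ref{heat}. Thus $Z_\gamma$ extends smoothly to $P$. The interior is dense, so the extension is unique and identities extend with it.

(b) Take $u$ in the interior of $F$. On $F$ we have $U(\ell_e)=1$ for $e\in T$, so the word $w$ is simply written in place of $K'_e$. This is how the words at the two ends of $e$ combine when $e$ is contracted. Contracting a circle edge concatenates the words at its ends, which multiplies the two outputs. In both cases the incoming labels which become adjacent are those of consecutive corners, in boundary order.

(a) A new vertex on a circle has the word $1$, and so adds an output labelled $1$. At a new vertex on a chord edge, the trace joins two kernels into $(U(\ell)\otimes1)K(\ell')$. This is $K(\ell+\ell')$ by \eqref{semigroup}.

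(c) The chord edges of $\gamma''$ are those of $\gamma$ and $\gamma'$, and the vertices of $\gamma$ off the glued circles keep their words. At a vertex coming from $\gamma'$, the label of each glued corner is replaced by the word at the matching vertex of $\gamma$. The product of that word is the output of $Z_\gamma$ there, so (c) is associativity.
\end{proof}

\begin{proof}[Proof for an odd trace]
Let $\mathsf C=\C1\oplus\C\epsilon$, with $\epsilon$ odd and $\epsilon^2=1$. Give $\tilde\A=\A\otimes\mathsf C$ the operators $Q\otimes1$ and $Q^\dagger\otimes1$, and the functional $a\otimes1+b\otimes\epsilon\mapsto\Tr b$. This is a product of two odd nondegenerate traces, so it is an even nondegenerate trace. Equation \eqref{sym} still holds, and the propagator is $U(\ell)\otimes1$. So Lemma \ref{kernel-lem} and the even case apply to $\tilde\A$, and give a kernel $\tilde K$ and operators $\tilde Z_\gamma$.

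Let $x,x'$ be consecutive points of a configuration $X$ on $n$ circles. There are two maps $\mathsf C\otimes\tilde\A^{\otimes X}\to\tilde\A^{\otimes X}$: multiply the label of $x$ on the right, or multiply the label of $x'$ on the left. Let $I(X)$ be the sum of the images of their differences, over all such pairs. These relations involve only the factor $\mathsf C^{\otimes X}$. On each circle the quotient of that factor is a cyclic tensor product of copies of $\mathsf C$ over $\mathsf C$, which multiplication identifies with $\mathsf C/[\mathsf C,\mathsf C]$. Since $[\epsilon,\epsilon]=2$, this is the odd line $E=\C\epsilon$. Therefore
$$
\tilde\A^{\otimes X}/I(X)=\A^{\otimes X}\otimes E^{\otimes n}=\A(X),
$$
compatibly with $Q$, insertion of units, and multiplication of consecutive labels.

It remains to see that $\tilde Z_\gamma$ carries $I(\In\gamma)$ into $I(\Out\gamma)$, since all the assertions then pass to the quotient. The propagator commutes with left multiplication by $\epsilon$, so \eqref{kernel} gives
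$$
(\epsilon\otimes1)\,\tilde K=\tilde K\,(1\otimes\epsilon).
$$
Consecutive incoming corners $x,x'$ lie just before one half of an edge and just after the other. If it is a chord edge, the last equation says that $\tilde Z_\gamma$ kills the relation for $x,x'$. If it is a circle edge, then $x$ ends the word at one vertex and $x'$ begins the word at the next. The relation is then carried to the relation for these two outgoing corners.
\end{proof}

\section{Action of the prop $MG$}

\begin{thm}\label{main-thm}
Let $\A$ be a Calabi-Yau elliptic space of either parity. A compatible Hermitian metric determines chain maps
$$
C_\ast(MG(n,m))\otimes L_\ast(\A)[n]\to L_\ast(\A)[m]
$$
which respect composition, permutations and the tensor product maps. The latter are quasi-isomorphisms, so $n\mapsto L_\ast(\A)[n]$ is a $\Z/2$-graded lax algebra over $C_\ast(MG)$.

A smooth family of compatible metrics over a simplex $B$ determines an $\Omega^\ast(B)$-linear action on $L_\ast(\A)[n]\otimes\Omega^\ast(B)$ with the same compatibilities, and in particular chain maps
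$$
C_\ast(MG(n,m))\otimes L_\ast(\A)[n]\to L_\ast(\A)[m]\otimes\Omega^\ast(B).
$$
Its restriction to a point or a face of $B$ is the action determined by the restricted family.
\end{thm}

\begin{proof}
We work over $B$ throughout. By Proposition \ref{lax}, only the action remains to be constructed.

\subsection*{Step 1: graphs act on states}
Parametrise a boundary component of length $L$ by $t\in[0,1]$, letting $t$ be the point at distance
$$
\varphi_L(t)=\min\big(2at,\;L-a(1-t)\big),\qquad a=2^j\leq L\leq2a,\quad j\in\Z,
$$
from the marked corner. This is an increasing homeomorphism $[0,1]\to[0,L]$. When $L$ is a power of $2$, both choices of $a$ give $Lt$. The map $\varphi$ and its inverse are PL jointly in $L$ and the other variable, which is why we use it instead of $Lt$. For a family $\gamma$ over $P$, the sets $\In\gamma$ and $\Out\gamma$ now become PL configurations.

Let $s$ be a state over $P$ on the incoming circles, and place its points on $\gamma$. Subdivide $P$ so that they move affinely along the edges, and so that any two of these points and of the vertices either coincide identically or are distinct over the interior. Subdivide $\gamma$ at the points of $s$, and label the remaining incoming corners by $1$. After subdividing $P$ again, all corners move affinely in $\R/\Z$. On each piece we now have $s=(\In\gamma,\omega)$, and we set
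$$
\gamma\cdot s=(\Out\gamma,\,Z_\gamma\omega).
$$
Any two choices have a common refinement, so by (a) the state $\gamma\cdot s$ is well defined. The operation is linear over forms and commutes with $D$. By (b), on each piece it commutes with restriction to faces.

\subsection*{Step 2: meta-graphs act on states}
For a family $\mu$ of meta-graphs, define $\mu\cdot s$ by applying the vertices one at a time, in an order compatible with the directions. By (c) for disjoint unions, the order does not matter.

Merging two vertices in a family does not change $\mu\cdot s$. Indeed, let their graphs be $\gamma$ and $\gamma'$. Subdivide $\gamma$ to carry its input, then $\gamma'$ to carry its input, and then the glued circles of $\gamma$ to match $\gamma'$. Boundary components of equal length have the same parametrisation, so each output label arrives at the corner to which it is glued. Now apply (c).

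It follows that the operation depends only on the map $P\to MG(n,m)$. To see this, let $\mu$ and $\mu'$ define the same map. For each interior point $u$, a finite sequence of isomorphisms, edge subdivisions, mergings and their inverses leads from $\mu(u)$ to $\mu'(u)$. Such sequences have countably many combinatorial types. For a fixed type, the conditions on $u$ and on all the intermediate edge lengths are affine equations and positivity, so their solutions form a convex set.

A ball in $P$ is not covered by countably many hyperplanes. Hence some type occurs at $\dim P+1$ affinely independent points of the ball. Interpolating the lengths gives a sequence of moves between families over the simplex which these points span. Thus $\mu\cdot s$ and $\mu'\cdot s$ agree on a dense open set, and by continuity of their forms they are equal.

\subsection*{Step 3: integration}
For a chain $\int_{P'}(\mu,\eta)$ on $MG(n,m)$ and a simple state $s$ over $P$, pull everything back to $P\times P'$ and put
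$$
\int_{P'}(\mu,\eta)\cdot\int_Ps=(-1)^{|\eta|\dim P}\int_{P\times P'}\mu\cdot(\eta s).
$$
By Steps 1 and 2, this respects relation (i) in both arguments, and insertion of units. It respects (ii) because the graphs and configurations there do not depend on the factor $F$, so the operators $Z_\gamma$ commute with $\int_F$. By Lemma \ref{states} it is well defined.

The formula is the cross product followed by $s\mapsto\mu\cdot s$ under the integral sign. Subdivide $P\times P'$ until all the intermediate states are simple. On each piece the operation commutes with $D$ and with restriction to faces, and hence with $\partial$. So we have a chain map.

Finally, the definition in Step 2 gives
$$
(\mu'\circ\mu)\cdot s=\mu'\cdot(\mu\cdot s),\qquad
(\mu\amalg\mu')\cdot(s\otimes s')=(\mu\cdot s)\otimes(\mu'\cdot s'),
$$
and it is equivariant under renumbering of the circles. The operations are even and linear over forms, and the cross product is associative and commutative. Therefore the same identities hold for chains. Every step is $\Omega^\ast(B)$-linear and commutes with pull back in $B$, which proves the assertion about families.
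\end{proof}

\begin{remk}
A circle with both marked corners at one vertex acts as the identity. For an even trace, $Z_\gamma$ is the Feynman rule used in \cite{CTZ}; only the parametrisation of the boundary has changed. For an odd trace, the kernel and the trace of $\tilde\A$ are tensor products, so $Z_\gamma$ is that Feynman rule multiplied by a constant coming from $\mathsf C$. The kernel of $\mathsf C$ is $\pm(1\otimes\epsilon-\epsilon\otimes1)$, which gives the constant $\pm1$ for a single chord edge between two circles and $\pm2$ for a single chord edge on one circle. Any graph is obtained from a spanning forest rooted on its circles by attaching such edges, so the constant is always a power of $2$ up to sign.
\end{remk}

\begin{remk}
Any two compatible metrics lie in a family over $\Delta_1$, so their actions are always homotopic. Indeed, $\ast_1=\ast_0S$ for an even bundle map $S$ which is positive for the first metric. The equation $\ast_1^2=\ast_0^2$ gives $S\ast_0=\ast_0S^{-1}$, and hence $S^t\ast_0=\ast_0S^{-t}$. Thus $\ast_t=\ast_0S^t$ defines a compatible metric for every $t\in[0,1]$.
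\end{remk}

\end{document}
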